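# Optimistic annealing of Sinkhorn's algorithm with complexity guarantees for optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** For optimal transport with a bounded cost, we study methods that perform one Sinkhorn sweep per temperature. They include ε-scaling, annealed Sinkhorn, and the proximal method IPOT with a single inner iteration, which has so far lacked a convergence proof. We show that this form of IPOT converges on every finite problem if its step size is small enough. If its warm start is clipped, one universal step size works, and the averaged plan has error at most $(8\log n+1)/K$ after $K$ sweeps on $n$ points. In contrast, the iterates of any method that only schedules the temperature have worst-case error $\Omega(K^{-1/2})$, and the usual annealing schemes attain this order up to a logarithm. The upper bounds come from an energy argument for hierarchical variational inequalities.

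## 1 Introduction

Let $(X,p)$ and $(Y,q)$ be probability spaces, and let $c:X\times Y\to[0,1]$ be measurable. We consider the optimal transport problem

$$\mathsf{OT}\triangleq\inf\{\langle c,\pi\rangle:\ \pi\in\Gamma(p,q)\},\tag{P}$$

where $\Gamma(p,q)$ is the set of couplings of $p$ and $q$. Sinkhorn's algorithm solves an entropic approximation of (P) at a fixed inverse temperature $\beta$. To solve (P) itself, one commonly raises $\beta$ while the algorithm runs. Starting from $P_0=p\otimes q$, the methods we study perform the *sweeps*

$$\pi_k=e^{h_k\oplus g_k-\sigma_kc}\,P_{k-1},\qquad P_k=\pi_k/\rho_k\qquad(k\ge1).\tag{1.1}$$

Here $\sigma_k\ge0$ is a step size, $h_k$ is a bounded function on $X$, and $(h\oplus g)(x,y)=h(x)+g(y)$. The function $g_k$ normalizes the second marginal of $\pi_k$ to $q$, and $r_k=\rho_kp$ is the first marginal of $\pi_k$. With $\beta_k\triangleq\sigma_1+\dots+\sigma_k$, $u_0=0$ and $\rho_0=1$, we have

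$$\pi_k=e^{u_k\oplus v_k-\beta_kc}\,p\otimes q,\qquad u_k=u_{k-1}-\log\rho_{k-1}+h_k.\tag{1.2}$$

The following methods fit this template. We write $\lambda_k\triangleq\sigma_k/\beta_k$.

**Example 1.1 (Annealed Sinkhorn).** The choice $h_k=0$ keeps the scalings when the temperature changes [7]. If also $\sigma_k=0$ for $k\ge2$, we recover Sinkhorn's algorithm.

**Example 1.2 (ε-scaling and debiasing).** In ε-scaling [15, 19] one keeps the dual potential instead. Thus $u_1=0$ and $u_k=\frac{\beta_k}{\beta_{k-1}}(u_{k-1}-\log\rho_{k-1})$, which means $h_k=\lambda_ku_k$. The debiased method of [7], written relative to $p\otimes q$, uses $h_1=0$ and $h_k=\lambda_{k-1}u_{k-1}$.

**Example 1.3 (IPOT).** The entropic proximal point method minimizes $\sigma\langle c,\cdot\rangle+\mathrm{KL}(\cdot|P_{k-1})$ over $\Gamma(p,q)$. IPOT [20] approximates this step by Sinkhorn sweeps, warm-started with the scaling from the previous step. Its authors recommend a single swe. The total scaling on $X$ in step $k$ is then $e^{h_k}/\rho_k$, so the method is

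$$\sigma_k=\sigma,\qquad h_1=0,\qquad h_{k+1}=h_k-\log\rho_k.\tag{1.3}$$

### 1.1 Related works

At a fixed temperature tuned to the accuracy $\varepsilon$, Sinkhorn's algorithm needs $\tilde O(\varepsilon^{-2})$ sweeps [1, 10]. Methods based on area convexity or extragradient steps need only $\tilde O(\varepsilon^{-1})$ iterations [13, 14, 17]. They penalize marginal violations in $\ell_1$, so their multiplier lies in a box. We borrow this device.

The analyses of IPOT and its successors require the inner problems to be solved with increasing accuracy [20, 21]. We know of no convergence proof for the recommended recursion (1.3).

Sinkhorn's algorithm is a mirror descent method [3, 16]. Chizat [7] extended this view to annealing and showed that a concave schedule solves finite problems when $\beta_k\to\infty$ and $\sigma_k\to0$. The mirror descent estimate gives an error of order $1/\beta_k+\sqrt{\beta_k/k}$, hence $k^{-1/3}$ at best. From an auxiliary regularization path, Chizat predicted the order $1/\beta_k+\sigma_k$, and he proposed debiasing to get beyond $k^{-1/2}$. Ballu and Berthet [4] obtained the rate $k^{-1/2}$, up to logarithms, for the average of a closely related iteration.

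Our technique comes from Dvurechensky, Marschner, Shtern and Staudigl [11], who solve hierarchical variational inequalities by a Tikhonov-weighted optimistic method. They derive feasibility and optimality rates from one energy inequality. The interaction of the two levels is controlled by a summability condition of Attouch and Czarnecki [2]; see also [5]. These works use Hilbert geometry and a vanishing weight.

### 1.2 Contributions

**Convergence of IPOT with one inner iteration.** On every finite problem, (1.3) converges to the optimal plan of maximal entropy for all sufficiently small $\sigma$ (Theorem 3.3).

**A Sinkhorn method with rate $1/K$.** Clipping the warm start makes $\sigma=1/8$ admissible for all marginals, including continuous ones (Theorem 3.1). The resulting order matches that of [13, 14, 17] and does not improve on it. What is new is that it is attained by plain Sinkhorn sweeps, with no accuracy parameter.

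**The limits of temperature schedules.** No schedule, even a non-monotone one adapted to the instance, gives iterates with worst-case error $o(K^{-1/2})$ (Theorem 3.5). This covers ε-scaling and debiasing. Conversely, the three methods of Examples 1.1 and 1.2 satisfy the bound predicted in [7] at the last iterate (Theorem 5.1).

### 1.3 Outline

Section 2 introduces the gap functions and the hierarchical structure of (P). Section 3 states the algorithm and the main results, which are proved in Section 4. Section 5 extends the energy argument to the classical annealing schemes.

## 2 Facts on optimal transport

### 2.1 Preliminaries

We write $\|\cdot\|$ for the norm of $L^2(p)$, $\operatorname{osc}f=\sup f-\inf f$, and $H(\gamma)\triangleq\mathrm{KL}(\gamma|p\otimes q)$. A *Gibbs plan at $\beta$* is a probability measure $e^{u\oplus v-\beta c}p\otimes q$ with $u,v$ bounded. If its first marginal is $\rho p$, then

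$$u-\log\rho=-\log\int e^{v(y)-\beta c(\cdot,y)}\,q(dy).$$

The right side has oscillation at most $\beta$. Hence (1.2) gives

$$\operatorname{osc}u_k\le\beta_{k-1}+\operatorname{osc}h_k.\tag{2.1}$$

We call (P) *finite* if $X,Y$ are finite and $p,q$ are positive, and then we put $n=\min\{|X|,|Y|\}$. We use three standard facts about finite problems [18].

- There is a unique optimal plan $\pi^\circ$ minimizing $H$.
- For each $\beta\ge0$ there is a unique Gibbs plan $\pi^\beta\in\Gamma(p,q)$ at $\beta$. It is continuous in $\beta$ and tends to $\pi^\circ$ as $\beta\to\infty$ [8].
- There are potentials with $\varphi\oplus\psi\le c$, $\langle\varphi,p\rangle=0$, $\langle\psi,q\rangle=\mathsf{OT}$ and $\|\varphi\|_\infty\le1$.

### 2.2 Gap functions

For a plan $\pi$ with marginals $r=\rho p$ and $q$, we define the feasibility gap, the optimality gap and the error by

$$\tau(\pi)\triangleq\tfrac12\int|\rho-1|\,dp,\qquad \Delta(\pi)\triangleq\langle c,\pi\rangle-\mathsf{OT},\qquad \operatorname{Err}(\pi)\triangleq\Delta(\pi)+2\tau(\pi).$$

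Note that $|\langle f,r-p\rangle|\le\tau(\pi)\operatorname{osc}f$ for bounded $f$. The next three lemmas are proved in the Appendix.

**Lemma 2.1 (Rounding, after [1]).** *One can explicitly construct $\hat\pi\in\Gamma(p,q)$ with $\Delta(\hat\pi)\le\Delta(\pi)+\tau(\pi)$. In particular $\Delta\ge-\tau$, and $\operatorname{Err}\ge\max\{|\Delta|,\tau\}$.*

The size of the problem enters our bounds only through the nondecreasing function

$$\omega(\beta)\triangleq\inf\{H(\gamma)+\beta\Delta(\gamma):\ \gamma\in\Gamma(p,q)\}.$$

**Lemma 2.2 (after [6]).** *For finite problems, $\omega\le\log n$. If $X=[0,1]^d$ and every $c(\cdot,y)$ is $L$-Lipschitz, then $\omega(\beta)\le d\log\lceil\beta\rceil+L\sqrt d$.*

**Lemma 2.3.** *Let $\pi=e^{u\oplus v-\beta c}p\otimes q$ be a Gibbs plan with second marginal $q$. For every $\gamma\in\Gamma(p,q)$ with $H(\gamma)<\infty$,*

$$\mathrm{KL}(\gamma|\pi)+\beta\Delta(\pi)\le H(\gamma)+\beta\Delta(\gamma)+\tau(\pi)\operatorname{osc}u.\tag{2.2}$$

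*If (P) is finite, every sequence of such plans with $\operatorname{Err}\to0$ converges to $\pi^\circ$.*

### 2.3 The hierarchical structure

Among plans with second marginal $q$, the couplings are the minimizers of $F=\mathrm{KL}(r|p)$. So (P) is a bilevel problem with lower level $F$ and upper level $\langle c,\cdot\rangle$. For $h_k=0$, a sweep is a mirror descent step on $F+\sigma_k\langle c,\cdot\rangle$ [7], and $\sigma_k$ is the Tikhonov weight of [11]. Pinsker's inequality $F\ge2\tau^2$ and Lemma 2.1 give

$$F+\sigma\Delta-\langle h,r-p\rangle\ \ge\ \tfrac12F-\tfrac14(\sigma+\operatorname{osc}h)^2.\tag{2.3}$$

For $h=0$ this is an estimate of Attouch–Czarnecki type: step $k$ loses $O(\sigma_k^2)$. Summability of these losses forces $\beta_k=o(\sqrt k)$. To keep $\sigma$ constant, we learn $h$ in such a way that the losses telescope.

## 3 Optimistic annealing

Let $\operatorname{clip}$ denote the pointwise projection onto $[-\frac18,\frac18]$.

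> **Algorithm 1 (Optimistic annealing).**
> Require $\sigma\in(0,\frac18]$. Set $P_0=p\otimes q$ and $h_1=0$.
> For $k=1,2,\dots$:
> 1. Compute $\pi_k$, $\rho_k$ and $P_k$ by (1.1) with $\sigma_k=\sigma$.
> 2. Set $h_{k+1}=\operatorname{clip}(h_k-\log\rho_k)$.

While clipping is inactive, this is IPOT. In that case $u_{k+1}-u_k=2h_{k+1}-h_k$, which is the usual optimistic extrapolation of a multiplier.

### 3.1 Statement of the main results

We write $\bar\pi_K\triangleq\frac1K\sum_{k=1}^K\pi_k$.

**Theorem 3.1.** *Let $(\pi_k)$ and $(P_k)$ be generated by Algorithm 1.*

*(i) For every $K\ge1$,*
$$\operatorname{Err}(\bar\pi_K)\le\frac{\omega(\sigma K)+1/128}{\sigma K}.$$

*(ii) If (P) is finite, then $\pi_k$ and $P_k$ converge to $\pi^\circ$.*

Lemma 2.2 turns this into explicit rates.

**Corollary 3.2.** *Let $\sigma=1/8$. For finite problems, $\operatorname{Err}(\bar\pi_K)\le(8\log n+1)/K$. In the Lipschitz case of Lemma 2.2, $\operatorname{Err}(\bar\pi_K)\le(8d\log K+8L\sqrt d+1)/K$.*

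For small steps, clipping can be omitted.

**Theorem 3.3.** *For every finite problem there is $\sigma_0>0$ with the following property. If $0<\sigma\le\sigma_0$, the IPOT iteration (1.1), (1.3) satisfies $\pi_k\to\pi^\circ$, $P_k\to\pi^\circ$ and $\operatorname{Err}(\bar\pi_K)=O(1/K)$.*

To state the lower bound, let $\pi[\beta,\phi]$ be the Gibbs plan at $\beta$ with $u=\beta\phi$ and second marginal $q$. If $\rho p$ is its first marginal, put $S_\beta\phi\triangleq\phi-\beta^{-1}\log\rho$. This is one Sinkhorn sweep, acting on potentials.

**Definition 3.4.** A *scheduled method* starts from $\phi_1=0$ and computes
$$\pi_k=\pi[\beta_k,a_k\phi_k],\qquad \phi_{k+1}=S_{\beta_k}(a_k\phi_k)+b_k\phi_k,$$
where $\beta_k>0$, $a_k,b_k\ge0$ and $a_k+b_k\le1$. These parameters are otherwise arbitrary and may depend on the instance.

The pair $(a_k,b_k)$ equals $(1,0)$ for ε-scaling, $(1-\lambda_k,0)$ for annealed Sinkhorn, and $(1-\lambda_k,\lambda_k(1-\lambda_k))$ for the debiased method. Several sweeps at one temperature correspond to repeating $\beta_k$.

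**Theorem 3.5.** *For every $K\ge1$ there is a finite problem with $|X|,|Y|\le72\sqrt K$ on which every scheduled method satisfies*
$$\operatorname{Err}(\pi_k)\ge\frac1{414\sqrt K}\qquad\text{for all }k\le K.$$

**Remark 3.1.** Theorem 3.5 concerns the plans $\pi_k$, which are what these methods return. It makes no claim about their averages, and it does not exclude gains on particular instances. ◇

## 4 Proofs of the main results

### 4.1 Energetic bounds

Let $P$ be a Gibbs plan with first marginal $p$, let $h$ be bounded, and let $\sigma\ge0$. Denote by $\pi$, $r=\rho p$ and $P^+$ the results of one sweep from $P$. With $\Lambda(s)=s(e^s-1)$ and $\Lambda_0(s)=e^s-1-s$, put

$$F=\mathrm{KL}(r|p),\qquad G=\mathrm{KL}(p|r)=\int\Lambda_0(\log\rho)\,dp,\qquad J=F+G=\int\Lambda(\log\rho)\,dp.$$

We have $0\le\Lambda_0\le\Lambda$. An index $k$ on $F,G,J,\tau,\Delta$ refers to $\pi_k$.

**Lemma 4.1.** *Let $\gamma$ have marginals $\gamma_X$ and $q$, with $H(\gamma)<\infty$. Then*

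$$F+\sigma\langle c,\pi-\gamma\rangle-\langle h,r-\gamma_X\rangle\le\mathrm{KL}(\gamma|P)-\mathrm{KL}(\gamma|\pi).\tag{4.1}$$

*If $\gamma_X=p$, then*

$$J+\sigma\big(\Delta(\pi)-\Delta(\gamma)\big)-\langle h,r-p\rangle\le\mathrm{KL}(\gamma|P)-\mathrm{KL}(\gamma|P^+).\tag{4.2}$$

*Proof.* The function $\ell=\log(d\pi/dP)=h\oplus g-\sigma c$ is bounded. Since $\pi$ and $\gamma$ have the same second marginal, the right side of (4.1) equals

$$\langle\ell,\gamma\rangle=\langle\ell,\pi\rangle-\langle\ell,\pi-\gamma\rangle=\mathrm{KL}(\pi|P)-\langle h,r-\gamma_X\rangle+\sigma\langle c,\pi-\gamma\rangle.$$

Data processing gives $\mathrm{KL}(\pi|P)\ge F$, which proves (4.1). If $\gamma_X=p$, then $\mathrm{KL}(\gamma|\pi)=\mathrm{KL}(\gamma|P^+)+G$, and (4.2) follows. ∎

The next lemma shows that the term $J$ pays for the update of $h$.

**Lemma 4.2.** *Let $\|h\|_\infty,\|\xi\|_\infty\le\frac18$ and $h^+=\operatorname{clip}(h-\log\rho)$. For $\gamma\in\Gamma(p,q)$ with $H(\gamma)<\infty$, put*
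$$V=\mathrm{KL}(\gamma|P)+\tfrac12\|h-\xi\|^2,\qquad V^+=\mathrm{KL}(\gamma|P^+)+\tfrac12\|h^+-\xi\|^2.$$
*Then*

$$V^++\tfrac18J+\sigma\big(\Delta(\pi)-\Delta(\gamma)\big)-\langle\xi,r-p\rangle\le V.\tag{4.3}$$

*Proof.* We argue pointwise, with $s=\log\rho$. We can write $h-h^+=ts$, where $t\in[0,1]$ and $|ts|\le\frac14$. Expanding the squares gives

$$\begin{aligned}&(h-\xi)(e^s-1)-\tfrac12(h-\xi)^2+\tfrac12(h^+-\xi)^2\\&\qquad=(h^+-\xi)(s-ts)+(h^+-\xi)\Lambda_0(s)+\big[t\Lambda(s)-\tfrac12t^2s^2\big].\end{aligned}$$

The first term on the right is nonpositive, by the projection property of $\operatorname{clip}$. The second is at most $\frac14\Lambda(s)$.

If $|s|\ge\frac12$, then $t\le\frac12$, and the bracket is at most $\frac12\Lambda(s)$. If $|s|\le\frac12$, then $\Lambda(s)\le\frac43s^2$, and the bracket is at most $(t-\frac38t^2)\Lambda(s)\le\frac58\Lambda(s)$.

Integrating against $p$, we obtain

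$$\langle h-\xi,r-p\rangle\le\tfrac12\|h-\xi\|^2-\tfrac12\|h^+-\xi\|^2+\tfrac78J.$$

Adding this to (4.2) proves (4.3). ∎

### 4.2 Proof of Theorem 3.1

(i) Let $\bar\rho\,p$ be the first marginal of $\bar\pi_K$, and take $\xi=-\frac18\operatorname{sign}(\bar\rho-1)$. Then $\frac12\|\xi\|^2\le\frac1{128}$ and $-\langle\xi,\bar\rho p-p\rangle=\frac14\tau(\bar\pi_K)$. We sum (4.3) over $k=1,\dots,K$ and use $P_0=p\otimes q$, $h_1=0$. This yields

$$\tfrac18\sum_{k=1}^KJ_k+K\Big(\sigma\Delta(\bar\pi_K)+\tfrac14\tau(\bar\pi_K)\Big)\le H(\gamma)+\sigma K\Delta(\gamma)+\tfrac1{128}.$$

Since $2\sigma\le\frac14$, taking the infimum over $\gamma$ gives

$$\tfrac18\sum_{k=1}^KJ_k+\sigma K\operatorname{Err}(\bar\pi_K)\le\omega(\sigma K)+\tfrac1{128}.\tag{4.4}$$

This proves (i).

(ii) Now $\omega\le\log n$, so (4.4) shows that $\sum_kJ_k<\infty$. Hence $\tau_k\to0$. By (2.1) and (2.2),

$$\beta_k\Delta_k\le\log n+(\beta_k+\tfrac14)\tau_k.$$

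Thus $\operatorname{Err}(\pi_k)\to0$, and Lemma 2.3 gives $\pi_k\to\pi^\circ$. The total variation distance between $P_k$ and $\pi_k$ is $\tau_k$, so $P_k\to\pi^\circ$ too. ∎

### 4.3 Proof of Theorem 3.3

Adding a constant to $h_k$ does not change the plans. We may therefore keep $h_k$ *centered*, meaning $\langle h_k,p\rangle=0$. The update becomes

$$h^+=h-\log\rho-G.\tag{4.5}$$

**A local energy inequality.** We claim that there is $\eta\in(0,\frac18]$ such that (4.3) holds for the update (4.5) whenever $\xi$ is centered and

$$\sigma\le\eta,\qquad\|\xi\|_\infty\le\eta,\qquad V\le\eta.\tag{4.6}$$

Let $p_{\min}$ be the smallest mass of $p$. Under (4.6) we have $\|h\|_\infty\le\eta'\triangleq\eta+\sqrt{2\eta/p_{\min}}$. Inequality (4.2) then gives

$$p_{\min}\max_x\Lambda(\log\rho(x))\le J\le2\eta+2\eta'.$$

For small $\eta$, both $\|h\|_\infty$ and $\|\log\rho\|_\infty$ are therefore at most $\frac1{16}$. Clipping would be inactive, so Lemma 4.2 applies with $h^+=h-\log\rho$. Centering $h^+$ can only decrease $\|h^+-\xi\|$. This proves the claim.

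**Reaching a neighborhood of $\pi^\circ$.** A *state* is a triple $z=(\beta,P,h)$, where $P$ is a Gibbs plan at $\beta$ with first marginal $p$, and $h$ is centered. One iteration is the map $T_\sigma z=(\beta+\sigma,P^+,h^+)$, which is jointly continuous in $\sigma\ge0$ and $z$. Put

$$E(z)\triangleq\mathrm{KL}(\pi^\beta|P)+\tfrac12\|h\|^2.$$

We know that $\pi^\beta\to\pi^\circ$ and that $\mathrm{KL}(\pi^\circ|\cdot)$ is continuous at $\pi^\circ$. By Pinsker's inequality, there are $\epsilon\in(0,\eta]$ and $B>0$ such that

$$E(z)\le\epsilon,\ \ \beta\ge B\quad\Longrightarrow\quad\mathrm{KL}(\pi^\circ|P)+\|h\|^2\le\eta/2.\tag{4.7}$$

The set $\mathcal K=\{z:\ \beta\le B,\ E(z)\le\epsilon\}$ is compact. Indeed, the entries of $\pi^\beta$ are bounded away from zero for $\beta\le B$, so those of $P$ are bounded away from zero on $\mathcal K$.

For $z\in\mathcal K$, apply the claim with $\sigma=0$, $\xi=0$ and $\gamma=\pi^\beta$. It gives $E(T_0z)\le E(z)-J/8$.

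Suppose that $E(T_0^2z)=E(z)$. Then $\rho\equiv1$ in both sweeps, so both produce a Gibbs plan at $\beta$ in $\Gamma(p,q)$, namely $\pi^\beta$. Moreover, $h$ is unchanged. The second sweep reads $\pi^\beta=e^{h\oplus g}\pi^\beta$, so $h$ is constant and hence zero. It follows that $E(z)=E(T_0z)=0$.

We conclude that $E\circ T_0^2<\epsilon$ on $\mathcal K$. By compactness there is $\sigma_0\in(0,\eta]$ such that $E\circ T_\sigma^2\le\epsilon$ on $\mathcal K$ for all $\sigma\le\sigma_0$. Fix such a $\sigma>0$. The initial state $(0,p\otimes q,0)$ has $E=0$. By induction, $E(\beta_k,P_k,h_{k+1})\le\epsilon$ for all even $k$ up to and including the first even index $k_1$ with $\beta_{k_1}>B$.

**Convergence.** Take $\gamma=\pi^\circ$ and $\xi=\sigma\varphi$, and put

$$V_k=\mathrm{KL}(\pi^\circ|P_k)+\tfrac12\|h_{k+1}-\sigma\varphi\|^2,\qquad e_k=\Delta_k-\langle\varphi,r_k-p\rangle.$$

Note that $e_k=\langle c-\varphi\oplus\psi,\pi_k\rangle\ge0$. By (4.7), $V_{k_1}\le\eta/2+\sigma^2\le\eta$. The claim now applies inductively and gives

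$$V_k+\tfrac18J_k+\sigma e_k\le V_{k-1}\qquad(k>k_1).$$

Hence $(h_k)$ is bounded, $\sum J_k<\infty$ and $\sum e_k<\infty$. So $\operatorname{Err}(\pi_k)\to0$, and $\pi_k$ and $P_k$ converge to $\pi^\circ$ as before.

Finally, summing (4.5) gives

$$\sum_{k=1}^K(\rho_k-1)=-h_{K+1}+\sum_{k=1}^K\big(\Lambda_0(\log\rho_k)-G_k\big).$$

The right side is bounded in $L^1(p)$, so $\tau(\bar\pi_K)=O(1/K)$. Also $\Delta(\bar\pi_K)\le\frac1K\sum_{k\le K}e_k+2\tau(\bar\pi_K)=O(1/K)$. ∎

### 4.4 Proof of Theorem 3.5

**The instance.** Let $N$ be the least multiple of $8$ with $N^2\ge96K$. Then $16\le N\le18\sqrt K$.

We first define a problem on a ring. The rows are $i\in\mathbb Z_N$, with uniform masses. The columns are $(j,+)$ and $(j,-)$ for $j\in\mathbb Z_N$, with masses $w_j/N$ and $(1-w_j)/N$, where

$$w_j=\tfrac12+\tfrac25\cos(2\pi j/N).$$

The costs are as follows.

- Column $(j,+)$ costs $0$ at row $j+1$ and $1/N$ at row $j$.
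- Column $(j,-)$ costs $0$ at row $j$ and $1/N$ at row $j+1$.
- All other entries, which we call *far*, cost $\frac12$.

The instance is the product of the ring with a problem on $\{0,1\}\times\{0,1\}$ that has uniform marginals and cost $\kappa\mathbf 1[\alpha\ne\alpha']$, where $\kappa=1/(6N)$. The two costs are added.

If $\phi$ does not depend on $\alpha$, then $\pi[\beta,\phi]$ is a product whose second factor has uniform marginals. So $S_\beta\phi$ does not depend on $\alpha$ either, and the potentials evolve as on the ring. Moreover,

$$\operatorname{Err}(\pi[\beta,\phi])=\operatorname{Err}_{\rm ring}+\frac{\kappa}{1+e^{\beta\kappa}}.\tag{4.8}$$

**Potentials move slowly at every temperature.** For $\phi=0$, all columns of the ring have the same normalizer $Z=1+e^{-\beta/N}+(N-2)e^{-\beta/2}\ge1$. Summing along row $i$ gives

$$\rho(i)=1+(w_{i-1}-w_i)\,\frac{1-e^{-\beta/N}}{Z}.$$

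Since $|w_{i-1}-w_i|\le3/N$, we have $|\rho-1|\le\frac3N\min\{1,\beta/N\}\le\frac12$. Therefore $\|S_\beta0\|_\infty\le6/N^2$ for all $\beta>0$.

The map $S_\beta$ is a composition of two soft minima, so it is nonexpansive in the supremum norm. Consequently,

$$\|\phi_{k+1}\|_\infty\le(a_k+b_k)\|\phi_k\|_\infty+6/N^2.$$

Thus $\|\phi_k\|_\infty\le\frac1{16}$ for $k\le K$. It remains to show that $\operatorname{Err}(\pi[\beta,\phi])\ge1/(23N)$ for all $\beta>0$ whenever $\|\phi\|_\infty\le\frac1{16}$.

**High temperatures.** If $\beta\le6N$, then (4.8) gives $\operatorname{Err}\ge\kappa/(1+e)\ge1/(23N)$.

**Low temperatures.** Let $\beta>6N$, and put $d_j=\phi(j+1)-\phi(j)$. A sum of $N/4$ consecutive $d_j$ has absolute value at most $\frac18$. Hence there are

$$j_1\in[-\tfrac N8,\tfrac N8)\ \text{ with }\ d_{j_1}\ge-\tfrac1{2N},\qquad j_2\in[\tfrac{3N}8,\tfrac{5N}8)\ \text{ with }\ d_{j_2}\le\tfrac1{2N}.$$

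At these indices $w_{j_1}\ge\frac34$ and $1-w_{j_2}\ge\frac34$.

In each column, a far entry carries at most $e^{-3\beta/8}\le e^{-2N}$ times the mass of the zero-cost entry. So the far entries have total mass at most $Ne^{-2N}$.

In the columns $(j_1,+)$ and $(j_2,-)$, the entry of cost $1/N$ carries at most $e^{-\beta/(2N)}\le e^{-3}$ times the mass of the zero-cost entry. These two columns therefore send at least $95\%$ of their non-far mass to the rows $I=\{j_1+1,\dots,j_2\}$. The columns $(j,\pm)$ with $j_1<j<j_2$ send all their non-far mass to $I$. It follows that

$$r(I)-p(I)\ge\frac{(j_2-j_1-1)+0.95\cdot\frac32-(j_2-j_1)}{N}-Ne^{-2N}\ge\frac{0.4}{N}.$$

Thus $\operatorname{Err}\ge\tau\ge0.4/N$. Since $23N\le414\sqrt K$, the proof is complete. ∎

## 5 Extensions

We now apply Lemma 4.1 to the classical schemes. Their best schedule has $\sum\sigma_k^2=\infty$, so the summability condition just fails. We compensate by combining (2.2) with a weighted summation by parts, like the one used for the optimality gap in [11]. Throughout, $C$ denotes absolute constants.

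**Theorem 5.1.** *Let $(\sigma_k)$ be nonincreasing, with $\sigma_1>0$. Annealed Sinkhorn, ε-scaling and the debiased method all satisfy*

$$\operatorname{Err}(\pi_K)\le C\Big(\frac{\omega(\beta_K)}{\beta_K}+\frac{\beta_K}{K}\Big)\qquad\text{for all }K\ge1.$$

*In particular, for finite problems with $n\ge2$, the schedule $\beta_k=\sqrt{k\log n}$ gives $\operatorname{Err}(\pi_K)\le C\sqrt{(\log n)/K}$.*

*Proof.* The sequence $\lambda_k$ is nonincreasing, and $\lambda_k\le1/k$. For all three methods,

$$\operatorname{osc}u_k\le2\beta_k,\qquad\operatorname{osc}h_k\le4\beta_k/k.\tag{5.1}$$

This is immediate for the first two, where $\operatorname{osc}u_k\le\beta_k$. For the debiased method, $h_1=h_2=0$, and (5.1) follows by induction from (2.1), since $\lambda_{k-1}\le\frac12$ for $k\ge3$.

Fix $K$, and put

$$\beta=\beta_K,\qquad\theta^2=\frac{\omega(\beta)}K+\frac{\beta^2}{K^2},\qquad Q_k=F_k+\sigma_k\Delta_k-\langle h_k,r_k-p\rangle.$$

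By (2.3), (2.2) and (5.1), we have for $k\le K$

$$Q_k\ge\tfrac12F_k-7\beta^2/k^2,\qquad\Delta_k\le\omega(\beta_k)/\beta_k+2\tau_k.\tag{5.2}$$

It suffices to show that $\tau_K\le C\theta$, because $\theta\le\omega(\beta)/\beta+2\beta/K$.

**A weighted estimate.** Take $\gamma\in\Gamma(p,q)$ with $\Omega\triangleq H(\gamma)+\beta\Delta(\gamma)<\infty$, and put $A_k=\mathrm{KL}(\gamma|P_k)$. Then $A_0\le\Omega$. By (2.2), (5.1) and $\Delta_k\ge-\tau_k$,

$$A_k\le\mathrm{KL}(\gamma|\pi_k)\le\Omega+3\beta\tau_k\qquad(1\le k\le K).$$

Inequality (4.2) reads $Q_k+G_k\le A_{k-1}-A_k+\sigma_k\Delta(\gamma)$. We multiply it by $k^2$ and sum by parts. With $W=\sum_{k\le K}k^2(\frac12F_k+G_k)$, this gives

$$W\le\sum_{k=0}^{K-1}(2k+1)A_k+K^2\Omega+7K\beta^2\le2K^2\Omega+7K\beta^2+9\beta\sum_{k=1}^Kk\tau_k.$$

The last sum is at most $\sqrt{KW}$. Applying Young's inequality and taking the infimum over $\gamma$, we obtain $W\le95K^3\theta^2$. This settles the case $K<4$. For $K\ge4$ it implies

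$$\sum_{K/4\le k\le K}J_k\le CK\theta^2.\tag{5.3}$$

Choose $k_0\in[K/2,K]$ with $F_{k_0}\le C\theta^2$. By (5.1) and (5.2), also $Q_{k_0}\le C\theta^2$.

**Passing to the last iterate.** Let $k_0<j\le K$. As in [7], we take $\gamma=\pi_{j-1}$ in (4.1). Since $\mathrm{KL}(\pi_{j-1}|P_{j-1})=F_{j-1}$ and $\Delta\ge-\tau$, we get

$$Q_j-Q_{j-1}\le(\sigma_{j-1}-\sigma_j)\tau_{j-1}-\langle h_j-h_{j-1},r_{j-1}-p\rangle.\tag{5.4}$$

The last term vanishes for annealed Sinkhorn. Put $l=j$ for ε-scaling and $l=j-1$ for the debiased method. In both cases,

$$h_j-h_{j-1}=\lambda_l(h_l-\log\rho_{l-1})-(\lambda_{l-1}-\lambda_l)u_{l-1}.$$

Moreover,

$$\langle\log\rho_{l-1},r_{j-1}-p\rangle=F_{j-1}-\mathrm{KL}(r_{j-1}|r_{l-1})+G_{l-1}.$$

So the last term of (5.4), with its sign, is at most

$$\lambda_l(F_{j-1}+G_{l-1})+\big(4\beta\lambda_l/l+2\beta(\lambda_{l-1}-\lambda_l)\big)\tau_{j-1}.$$

Let $M=\max_{k_0\le j\le K}\tau_j$. We sum (5.4), using (5.3) together with $\sigma_{k_0}\le2\beta/K$ and $\lambda_{k_0-1}\le4/K$. This gives $Q_j\le C\theta^2+C\theta M$ for $k_0\le j\le K$. By (5.2), $M^2\le C\theta^2+C\theta M$. Hence $\tau_K\le M\le C\theta$. ∎

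**Remark 5.1.** For annealed Sinkhorn, both terms are necessary. Take uniform marginals on $X=\{0,1\}\times\{1,\dots,n\}$ and $Y=\{1,\dots,n\}$, with $n\ge3$, and let

$$c((x,i),j)=\frac x2+\kappa\mathbf 1[i\ne j],\qquad\kappa=\min\Big\{\frac12,\frac{\log(n-1)}{\beta_K}\Big\}.$$

Then $\rho_K$ is proportional to $e^{-\sigma_Kx/2}$, and at least half of the mass of $\pi_K$ lies on $i\ne j$. Thus

$$\operatorname{Err}(\pi_K)\ge\tfrac12\kappa+\tfrac12\tanh(\sigma_K/4).$$

For $\beta_k$ proportional to $k^a$ with $0<a<1$, we have $\sigma_K\ge a\beta_K/K$. The worst-case error is therefore of exact order $(\log n)/\beta_K+\sigma_K$ whenever this quantity is below one. ◇

## 6 Conclusion

Viewing optimal transport as a hierarchical problem gives one energy inequality for all the one-sweep methods considered here. Temperature schedules alone yield iterates with worst-case error of order $K^{-1/2}$, up to a logarithm. The warm start of IPOT acts as an optimistic multiplier and gives the order $1/K$ for the averaged plan.

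Two questions remain open. The threshold $\sigma_0$ in Theorem 3.3 comes from a compactness argument, and we do not know whether unclipped IPOT can fail for large steps. We also do not know whether the rate $1/K$ holds for the last iterate of Algorithm 1.

## Appendix: Omitted proofs

*Proof of Lemma 2.1.* Assume $\tau=\tau(\pi)>0$, and let $\pi'=\min\{1,1/\rho\}\,\pi$. This measure has mass $1-\tau$ and marginals $p'\le p$ and $q'\le q$. Then

$$\hat\pi=\pi'+\tau^{-1}(p-p')\otimes(q-q')$$

is a coupling, and $\langle c,\hat\pi\rangle\le\langle c,\pi\rangle+\tau$. The other claims follow from $\Delta(\hat\pi)\ge0$. ∎

*Proof of Lemma 2.2.* Partition $X$ into $m$ cells, on each of which every $c(\cdot,y)$ varies by at most $\epsilon$. For $\gamma\in\Gamma(p,q)$, put

$$\gamma'=\sum_{A:\,p(A)>0}p(\cdot|A)\otimes\gamma(A\times\cdot).$$

This is a coupling with $\Delta(\gamma')\le\Delta(\gamma)+\epsilon$. Its density with respect to $p\otimes q$ is at most $1/p(A)$ on $A\times Y$, so $H(\gamma')\le\log m$. Hence $\omega(\beta)\le\log m+\beta\epsilon$. In the finite case, use singletons of the smaller space. In the Lipschitz case, use cubes of side $1/\lceil\beta\rceil$. ∎

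*Proof of Lemma 2.3.* Integrating the log-density of $\pi$ against $\gamma$ and against $\pi$ gives

$$\mathrm{KL}(\gamma|\pi)+H(\pi)+\beta\Delta(\pi)=H(\gamma)+\beta\Delta(\gamma)+\langle u,r-p\rangle.$$

Since $H(\pi)\ge0$, this proves (2.2).

Now let (P) be finite, and let $\pi_\infty$ be the limit of a subsequence of Gibbs plans $\pi_k$ with $\operatorname{Err}(\pi_k)\to0$. Then $\pi_\infty$ is an optimal coupling, so it has the same marginals and cost as $\pi^\circ$. Along the subsequence,

$$H(\pi^\circ)-H(\pi_\infty)=\mathrm{KL}(\pi^\circ|\pi_k)-\mathrm{KL}(\pi_\infty|\pi_k)\ge-\mathrm{KL}(\pi_\infty|\pi_k)\to0.$$

By uniqueness of the minimizer of $H$ among optimal plans, $\pi_\infty=\pi^\circ$. ∎
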